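\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}

\newcommand{\la}{\lambda}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Smith Normal Form of a Jacobi--Trudi Matrix]{Smith Normal Form of a
Jacobi--Trudi Matrix and a Conjecture of Kuperberg}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kuperberg conjectured that the Jacobi--Trudi matrix of a partition, evaluated
at $1,q,\dots,q^{n-1}$, has a Smith normal form over $\zz[q,q^{-1}]$. We show
that the conjecture is false, and that it fails for most partitions when $n$ is
large. We also find what is true in its place. For every partition we determine
the Smith normal form over $\qq[q,q^{-1}]$, in terms of diagonal hooks of cores,
and the Smith normal form over $\zz$ at $q=1$. For every prime $p$ we decide
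exactly when a Smith normal form exists over $\zz_{(p)}[q,q^{-1}]$. All of this
comes from one reduction step for the multivariate matrix, in which a bead is
moved on the abacus.
\end{abstract}

\maketitle

G. Kuperberg \cite{kup} proposed refining the determinant formulas for plane
partitions and tableaux by computing the Smith normal form (SNF) of the
underlying matrices. On the basis of computer experiments he conjectured that
the Jacobi--Trudi matrix, evaluated at $1,q,\dots,q^{n-1}$, has an SNF over
$\zz[q,q^{-1}]$, although this ring is not a principal ideal domain. Stanley
\cite{st} found the SNF when $n$ is treated as an indeterminate, working over
$\qq[n]$ and, with $y=q^n$, over $\qq(q)[y]$. Gao, Xie, and Yang \cite{gxy} did
the same for Giambelli-type matrices. In those rings the hook lengths and their
$q$-analogues are units, so the arithmetic of Kuperberg's question is not
visible. Here $n$ will be an integer, and we do three things: (a) we disprove
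the conjecture, (b) we compute the SNF over $\qq[q,q^{-1}]$ and, at $q=1$, over
$\zz$, and (c) we give a necessary and sufficient condition for the conjecture
to hold locally at a given prime number.

Fix $n\geq 1$, and let $\la$ be a partition with at most $n$ parts. Write $h_k$
for the complete symmetric polynomial of degree $k$ in $x_1,\dots,x_n$, with
$h_k=0$ for $k<0$. The \emph{Jacobi--Trudi matrix}
$$ J(\la)=[h_{\la_i-i+j}]_{i,j=1}^n $$
has as its determinant the Schur polynomial $s_\la$. If $\la$ has $t$ parts,
then elementary operations turn $J(\la)$ into the direct sum of its leading
$t\times t$ block and an identity matrix, and nothing below depends on which of
the two sizes is used. Let $J_q(\la)$ be the result of setting $x_i=q^{i-1}$.

The \emph{bead set} of $\la$ is $L=\{\la_i+n-i\colon 1\leq i\leq n\}$. Every set
of $n$ nonnegative integers arises from a unique $\la$, and we also write $J(L)$
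and $s_L$ for $J(\la)$ and $s_\la$. For $m\geq 1$, the residue classes modulo
$m$ are the \emph{runners} of the $m$-abacus \cite[\S 2.7]{jk}. A runner is
\emph{longest} or \emph{shortest} if it carries the most or the fewest beads.
Moving the beads to the smallest positions on their own runners gives the bead
set of the \emph{$m$-core} of $\la$.

Let $E_m(L)$ be the number of pairs of beads on a common runner, minus the same
number for $\{0,1,\dots,n-1\}$. Then $E_m(L)\geq 0$, with equality exactly when
the numbers of beads on any two runners differ by at most $1$. The principal
specialization of $s_L$ is a quotient of two Vandermonde determinants
\cite[\S 7.21]{ec2}, so up to a power of $q$ we have
\begin{equation}\label{eq:prod}
 s_L(1,q,\dots,q^{n-1})=\prod_{m\geq 2}\Phi_m(q)^{E_m(L)},
\end{equation}
where $\Phi_m$ is the $m$th cyclotomic polynomial.

For instance, let $\la=(4,2,1)$ and $n=6$, so that $L=\{0,1,2,4,6,9\}$.
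Figure~\ref{fig1} shows that $E_2(L)=E_4(L)=E_8(L)=1$. The full product
\eqref{eq:prod} is $\Phi_2\Phi_3\cdots\Phi_9$, and at $q=1$ the leading block of
$J_q(\la)$ is
\begin{equation}\label{eq:ex}
 \left[\begin{array}{ccc}126&252&462\\ 6&21&56\\ 0&1&6\end{array}\right].
\end{equation}

\begin{figure}[ht]
$$
\begin{array}{cc}
\bullet&\bullet\\ \bullet&\circ\\ \bullet&\circ\\ \bullet&\circ\\ \circ&\bullet
\end{array}
\qquad\quad
\begin{array}{cccc}
\bullet&\bullet&\bullet&\circ\\ \bullet&\circ&\bullet&\circ\\
\circ&\bullet&\circ&\circ
\end{array}
\qquad\quad
\begin{array}{cccccccc}
\bullet&\bullet&\bullet&\circ&\bullet&\circ&\bullet&\circ\\
\circ&\bullet&\circ&\circ&\circ&\circ&\circ&\circ
\end{array}
$$
\caption{The beads of $\la=(4,2,1)$ for $n=6$ and $m=2,4,8$; the runners are the
columns}
\label{fig1}
\end{figure}

Two square matrices $M,M'$ over a commutative ring $A$ are \emph{equivalent} if
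$M'=PMQ$ with $P$ and $Q$ invertible over $A$. An SNF of $M$ is an equivalent
matrix $\diag(f_1,\dots,f_n)$ in which $f_{i+1}$ divides $f_i$ for each $i$. We
write $\zz_{(p)}$ for the ring of rational numbers with denominator prime to
$p$. Our first result disproves Kuperberg's conjecture. It also shows that the
conjecture cannot be repaired by dropping the divisibility condition, by
inverting finitely many primes, or by excluding a few shapes.

\begin{theorem}\label{thm:false}
{\rm (a)} For $\la=(4,2,1)$ and $n=6$, the matrix $J_q(\la)$ is not equivalent
over $\zz[q,q^{-1}]$ to any diagonal matrix.

{\rm (b)} Let $p$ be a prime and let $n=3p^k-3\geq 6$. For $\la=(5,2)$, the
matrix $J_q(\la)$ has no SNF over $\zz_{(p)}[q,q^{-1}]$.

{\rm (c)} Among the partitions with at most $n$ parts, each at most $N$, take
the proportion for which $J_q(\la)$ has an SNF over $\zz[q,q^{-1}]$. Let $\pi_n$
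be its upper limit as $N\to\infty$. Then $\pi_n<1$ for all $n\geq 5$, and
$\pi_n=O(n^{-1/2})$.
\end{theorem}

That the conjecture fails can be seen at once in the example. The determinant is
squarefree, so an SNF would have only one entry that is not a unit. The matrix
\eqref{eq:ex} would then have rank at least $2$ modulo $2$, whereas its rank
modulo $2$ is $1$.

To describe what does hold we need some more definitions. The $i$th
\emph{diagonal hook} of a partition is the hook of the square $(i,i)$; it is
empty if that square is absent. The \emph{content} of the square $u=(a,b)$ is
$c(u)=b-a$. Let $e_i(m)$ be the number of squares $u$ in the $i$th diagonal hook
of the $m$-core of $\la$ for which $m$ divides $n+c(u)$, and set
$$ f_i=\prod_{m\geq 2}\Phi_m^{\,e_i(m)}. $$
Call a bead set $K$ a \emph{neighbor} of $L$ if $|K\setminus L|\leq 1$. Thus
$K=L$, or $K$ is obtained by moving one bead to an empty position. A
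\emph{chain} is a sequence $L=K_0,K_1,\dots,K_n$ in which each set is a neighbor
of the one before.

\begin{theorem}\label{thm:snf}
{\rm (a)} The SNF of $J_q(\la)$ over $\qq[q,q^{-1}]$ is $\diag(f_1,\dots,f_n)$.

{\rm (b)} Let $\diag(d_1,\dots,d_n)$ be the SNF of $J_1(\la)$ over $\zz$, and let
$p$ be a prime. Put $E=E_p+E_{p^2}+\cdots$, and choose any chain in which each
$K_i$ minimizes $E$ among the neighbors of $K_{i-1}$. Then the exponent of $p$
in $d_i$ is $E(K_{i-1})-E(K_i)$.
\end{theorem}

In the example the $2$-core is $(1)$, the $4$-core is $(1,1,1)$, and the
$8$-core is $\la$. Each contributes one factor to $f_1$, and in all we get
$f_1=\Phi_2\Phi_3\cdots\Phi_9$ and $f_2=1$. In part (b) with $p=2$, moving the
bead $9$ to $3$ and then $6$ to $5$ gives the values $E=3,1,0$. This agrees with
the SNF $\diag(1260,2,1)$ of \eqref{eq:ex}.

Part (a) has the shape of Stanley's theorem \cite{st}, with the diagonal hooks
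of $\la$ replaced, separately for each $\Phi_m$, by those of the $m$-core. Part
(b) applies to all shapes; for rectangles the matrix is the Carlitz matrix of
\cite[Problem~5]{propp}.

Call a neighbor $K$ of $L$ \emph{$m$-optimal} if it minimizes $E_m$ among the
neighbors of $L$. Moving a bead from a runner with $a$ beads to a different
runner with $b$ beads lowers $E_m$ by $a-1-b$. So if $E_m(L)>0$, the $m$-optimal
moves are exactly those from a longest runner to a shortest one. If $E_m(L)=0$,
they are the moves that keep $E_m$ equal to $0$.

\begin{theorem}\label{thm:crit}
For a prime $p$ the following are equivalent.

{\rm (i)} The matrix $J_q(\la)$ has an SNF over $\zz_{(p)}[q,q^{-1}]$.

{\rm (ii)} For each $m$ prime to $p$ there is a chain in which every step is
$mp^k$-optimal for all $k\geq 0$ at once.

When they hold, the SNF is $\diag(f_1,\dots,f_n)$, and every initial sequence of
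such steps can be continued to a chain.
\end{theorem}

\medskip

We prove the three theorems by a reduction resembling that of Bessenrodt and
Stanley \cite{bs},
who obtained an SNF over a ring that is not a principal ideal domain. They work
with multivariate entries and find a linear relation among the rows, with
coefficients in the ring, that splits off one diagonal entry and leaves the
matrix of a new shape. For their matrices the new shape is always $\la$ without
its first row and column. For ours it may be any neighbor, and the relation has
coefficients in the ring only if the neighbor is well chosen.

Let $A$ be an integral domain and let $x_1,\dots,x_n\in A$. The rows of $J(L)$
are the vectors
$$ v_\ell=(h_{\ell-n+1},h_{\ell-n+2},\dots,h_\ell),\qquad \ell\in L. $$
For $0\leq r\leq n$, let $I_r(L)$ be the ideal of $A$ generated by the minors of
$J(L)$ of order $n-r$, with $I_n(L)=A$. These ideals are not changed by
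equivalence or by adding an identity block. For a matrix with SNF
$\diag(g_1,\dots,g_n)$ the corresponding ideal is $(g_{r+1}\cdots g_n)$.

\begin{theorem}\label{thm:move}
{\rm (a)} The ideal $I_r(L)$ is generated by the Schur polynomials $s_K$ with
$|K\setminus L|\leq r$. It is enough to take those $K$ with
$K\setminus L\subseteq\{0,1,\dots,n-1\}$.

{\rm (b)} Suppose that $s_L\neq 0$, and that $K$ is a neighbor of $L$ such that
$s_K$ generates $I_1(L)$. Then $I_r(L)=I_{r-1}(K)$ for $1\leq r\leq n$.
\end{theorem}

We call a neighbor $K$ as in (b) a \emph{pivot} for $L$. As a small example take
$n=2$ and $\la=(2,1)$, so $L=\{1,3\}$. The neighbor $K=\{0,1\}$ has $s_K=1$ and
is a pivot. The relation among the rows is
$$ h_2v_1-v_3=s_{21}\,v_0=(0,s_{21}), $$
and it splits off the diagonal entry $s_L/s_K=s_{21}$. For $\la=(4,2,1)$ and
$n=6$ there is no pivot over $\zz[q,q^{-1}]$: to remove $\Phi_2$ we must move an
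even bead, and to remove $\Phi_8$ we must move $1$ or $9$.

\medskip

\textbf{Proof of Theorem~\ref{thm:move}.} (a) By Laplace expansion, $I_r(L)$ is
generated by the determinants
\begin{equation}\label{eq:gen}
 \det(w_1,\dots,w_{n-r},u_1,\dots,u_r),
\end{equation}
where the $w_i$ are distinct rows of $J(L)$ and the $u_j$ are arbitrary vectors
in $A^n$. By multilinearity we may restrict the $u_j$ to any spanning set. The
vectors $v_0,\dots,v_{n-1}$ span $A^n$, since they are the rows of the
unitriangular matrix $J(\emptyset)$ of the empty partition. So we may use either
these vectors or all the $v_k$. With such a choice \eqref{eq:gen} is $0$ or
$\pm s_K$, where $K$ has at least $n-r$ elements in $L$, and every such $K$
occurs when all the $v_k$ are allowed.

(b) Put $\delta=s_L/s_K$, which lies in $A$ because $s_L\in I_1(L)$. For $i\in L$
and $u\in A^n$, the determinant of $J(L)$ with $v_i$ replaced by $u$ lies in
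$I_1(L)$. Write it as $s_K\varphi_i(u)$. Then $\varphi_i\colon A^n\to A$ is
linear, and Cramer's rule gives the relation
\begin{equation}\label{eq:rel}
 \delta u=\sum_{i\in L}\varphi_i(u)\,v_i .
\end{equation}
If $K=L$, then $\delta=1$ and the rows of $J(L)$ span $A^n$, so all the ideals
in question equal $A$.

Otherwise let $K$ arise by moving the bead $\ell$ to $k$, and put
$L'=L\setminus\{\ell\}$. We have $\varphi_\ell(v_k)=\pm1$ and
$\varphi_\ell(v_i)=0$ for $i\in L'$. Taking $u=v_k$ in \eqref{eq:rel} gives
\begin{equation}\label{eq:row}
 v_\ell=\pm\delta v_k+\sum_{i\in L'}a_iv_i,\qquad a_i\in A.
\end{equation}
By \eqref{eq:rel} and \eqref{eq:row}, the vector $\delta u$ is a combination of
the rows of $J(K)$ for every $u\in A^n$.

Part (a) shows that $I_{r-1}(K)\subseteq I_r(L)$. For the other inclusion
consider a generator \eqref{eq:gen}. Suppose first that $v_\ell$ is not among
the $w_i$. Write each $u_j$ as a multiple of $v_k$ plus a vector in the kernel
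of $\varphi_\ell$, and expand. In the term that does not use $v_k$, all $n$ rows
lie in the kernel of a nonzero linear form, so this term vanishes. Every other
nonzero term contains $n-r+1$ distinct rows of $J(K)$, and so lies in
$I_{r-1}(K)$.

Now suppose that $w_1=v_\ell$, and substitute \eqref{eq:row}. The terms coming
from the $a_iv_i$ vanish or are of the kind just treated. The remaining term is
$$ \pm\det(v_k,w_2,\dots,w_{n-r},\delta u_1,u_2,\dots,u_r). $$
Its first $n-r+1$ rows are combinations of rows of $J(K)$, so it too lies in
$I_{r-1}(K)$. $\ \ \Box$

\medskip

We record how this will be used. Let $A$ be local, and assume $s_L\neq0$. In a
local ring, any generating set of a principal ideal contains a generator of that
ideal. Hence $L$ has a pivot if and only if $I_1(L)$ is principal. Applying
Theorem~\ref{thm:move}(b) repeatedly, we see that all the ideals $I_r(L)$ are
principal if and only if there is a chain in which each $K_r$ is a pivot for
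$K_{r-1}$. In that case the pivots may be chosen arbitrarily at each step, and
\begin{equation}\label{eq:chain}
 I_r(L)=(s_{K_r}),\qquad 0\leq r\leq n.
\end{equation}
If $A$ is a discrete valuation ring, the pivots are the neighbors for which
$s_K$ has least valuation, and the $i$th entry of the SNF is
$s_{K_{i-1}}/s_{K_i}$.

\medskip

\textbf{Proof of Theorem~\ref{thm:snf}.} For (b) take $A=\zz_{(p)}$ and $x_i=1$.
The integer $\Phi_m(1)$ is $p$ if $m>1$ is a power of $p$, and is prime to $p$
for all other $m>1$. So by \eqref{eq:prod} the valuation of $s_K$ is $E(K)$, and
the assertion follows from \eqref{eq:chain}.

For (a), the only primes of $\qq[q,q^{-1}]$ dividing the determinant are the
$\Phi_m$. Fix $m$, and let $A$ be the localization at $\Phi_m$. The valuation of
$s_K$ is now $E_m(K)$, so the pivots are the $m$-optimal neighbors. Let $\kappa$
be the $m$-core of $\la$, with bead set $L^0$. If $\kappa$ is empty, then
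$E_m(L)=0$ and there is nothing to prove.

Otherwise let $\kappa$ have $t$ parts. The largest element of $L^0$ is
$b=n+\kappa_1-1$, and the smallest nonnegative integer not in $L^0$ is
$g=n-t<b$. On each runner $L^0$ occupies an initial segment. Hence $b$ and $g$
lie on different runners. The runner of $b$ is a longest one and carries
$\lfloor b/m\rfloor+1$ beads, while that of $g$ is a shortest one and carries
$\lfloor g/m\rfloor$ beads. Let $K_1$ be obtained from $L$ by moving a bead from
the runner of $b$ to the runner of $g$. This lowers $E_m$ by
$$ \lfloor b/m\rfloor-\lfloor g/m\rfloor\geq0, $$
and no move lowers it by more, so $K_1$ is a pivot. As $u$ runs over the first
diagonal hook of $\kappa$, the number $n+c(u)$ runs over $g+1,\dots,b$. The
decrease is therefore $e_1(m)$.

The $m$-core belonging to $K_1$ has the bead set $L^0$ with $b$ moved to $g$.
This is the bead set of $(\kappa_2-1,\dots,\kappa_t-1)$, whose diagonal hooks
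are the second, third, and later diagonal hooks of $\kappa$, with the same
contents. Repeating the step, we obtain a chain of pivots with
$E_m(K_{i-1})-E_m(K_i)=e_i(m)$ for all $i$. Now \eqref{eq:chain} completes the
proof. $\ \ \Box$

\medskip

\textsc{Note.} Theorem~\ref{thm:move}(a) is elementary linear algebra, but it
replaces the minors of $J(\la)$, which are skew Schur polynomials, by generators
that all have product formulas. Over a discrete valuation ring, the greedy
choice of pivots is of the kind familiar from valuated matroids \cite{dw} and
from Bhargava's $P$-orderings \cite{bh}. The last sentence of
Theorem~\ref{thm:move}(a) shows that a pivot, if there is one over a local ring,
can be found by a finite search.

\medskip

\textbf{Proof of Theorem~\ref{thm:crit}.} Let $A=\zz_{(p)}[q,q^{-1}]$, a unique
factorization domain. If $\mm$ is a maximal ideal containing $p$, then $A/\mm$
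is a finite field in which $q$ has some order $m$ prime to $p$, and every such
$m$ occurs. We have $\Phi_j\in\mm$ exactly when $j=mp^k$ for some $k\geq0$.
These $\Phi_j$ are pairwise nonassociate primes of $A_\mm$, and the other
$\Phi_j$ are units. By \eqref{eq:prod}, a neighbor is a pivot over $A_\mm$ if
and only if it is $mp^k$-optimal for all $k\geq0$.

Thus (ii) says that all the $I_r(L)$ become principal in $A_\mm$ for every such
$\mm$. This shows that (i) implies (ii), and it also gives the statement about
continuing a chain.

Assume (ii). Up to a unit, $s_L$ is a monic polynomial with constant term $1$,
so $A/(s_L)$ is a finitely generated $\zz_{(p)}$-module. Hence only finitely
many maximal ideals contain $s_L$, and all of them contain $p$. Since
$s_L\in I_r(L)$, the ideal $I_r(L)$ is principal at every maximal ideal.
Dividing it by the greatest common divisor of its generators gives an ideal that
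is locally the unit ideal. So $I_r(L)$ is principal, and by \eqref{eq:prod} and
Theorem~\ref{thm:snf}(a) it is generated by $f_{r+1}\cdots f_n$.

It remains to show that a square matrix $M$ over $A$ has an SNF if $\det M$
divides $s_L$ and its ideals of minors are all principal. We use induction on
the size. Write $M=dM_1$, where the entries of $M_1$ generate the unit ideal.
For each of the finitely many maximal ideals containing $\det M_1$, some row of
$M_1$ is nonzero modulo that ideal. By the Chinese remainder theorem we can add
multiples of the other rows to the last row so that it becomes nonzero modulo
all of these ideals. It is nonzero modulo the remaining maximal ideals as well,
since $M_1$ is invertible there. So the last row is now unimodular.

Finitely generated projective modules over a Laurent polynomial ring with
coefficients in a principal ideal domain are free \cite{swan}. Therefore an
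invertible column transformation takes the last row to $(0,\dots,0,1)$. Clearing
the last column, we find that $M$ is equivalent to $d\cdot\diag(M_2,1)$. The
minors of $M$ of order $j+1$ generate $d^{j+1}$ times the ideal of minors of
$M_2$ of order $j$. So the induction hypothesis applies to $M_2$, and $M$ has an
SNF. $\ \ \Box$

\medskip

\textbf{Proof of Theorem~\ref{thm:false}.} (a) We work in the localization of
$\zz[q,q^{-1}]$ at $\mm=(2,q+1)$. There $s_L$ is a unit times
$\Phi_2\Phi_4\Phi_8$. A neighbor of $L=\{0,1,2,4,6,9\}$ keeps all four even
beads or keeps both $1$ and $9$, so its Schur polynomial is divisible by
$\Phi_2$ or by $\Phi_8$. The neighbors $\{0,1,2,3,4,6\}$ and $\{0,1,2,3,4,9\}$
give $\Phi_2$ and $\Phi_8$ exactly, up to units. By Theorem~\ref{thm:move}(a),
$$ I_1(L)=(q+1,\,q^4+1)=\mm . $$

Suppose that $J_q(\la)$ is equivalent to a diagonal matrix with entries $g_i$.
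Then $\mm$ is generated by the elements $s_L/g_i$. Such an element lies in
$\mm^2$ unless $g_i$ is divisible by at least two of $\Phi_2,\Phi_4,\Phi_8$, and
this happens for at most one $i$. So $\mm/\mm^2$ has dimension at most $1$ over
the residue field. Its dimension is $2$, a contradiction.

For (b) and (c) we use the first step of the chain in Theorem~\ref{thm:crit}.
With the description of optimal moves given above, it yields the following test.

\smallskip
\noindent $(*)$ \emph{Suppose that $E_m(L)>0$ and $E_{mp^k}(L)>0$, and that no
bead lies on a longest runner for both of the moduli $m$ and $mp^k$. Then
$J_q(\la)$ has no SNF over $\zz_{(p)}[q,q^{-1}]$, and hence none over
$\zz[q,q^{-1}]$.}
\smallskip

(b) Here $L=\{0,1,\dots,n-3,n,n+4\}$. Modulo $3$, the runners $0,1,2$ carry
$n/3+1$, $n/3$, and $n/3-1$ beads. So $E_3(L)>0$, and the longest runner
consists of multiples of $3$. Modulo $3p^k=n+3$, the only congruent beads are
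$1$ and $n+4$. So $E_{3p^k}(L)=1$, and the beads on the longest runner are not
multiples of $3$. Now apply $(*)$.

(c) Let $n\geq5$ and $B=N+n$. The bead set is a uniformly random $n$-subset of
$\{0,\dots,B-1\}$. As $B\to\infty$ we may choose the beads independently
instead, since they are then distinct with probability tending to $1$. Call $L$
\emph{generic} if the difference of any two beads has a prime factor $p>n$ that
divides the difference of no other pair.

We claim that $L$ is generic with probability tending to $1$. Fix $Y\geq n$.
Only $o(B)$ integers below $B$ have all their prime factors at most $Y$. So with
probability tending to $1$, every difference has a prime factor exceeding $Y$.
A prime $p<B$ divides the differences of two given distinct pairs with
probability at most $4/p^2$. Hence the probability that some prime exceeding $Y$
divides two nonzero differences is at most $4n^4/Y$. Letting $Y\to\infty$ proves
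the claim.

Now let $L$ be generic and let $m\in\{2,3\}$. Suppose that $E_m(L)>0$ and that
some runner that is not longest carries at least two beads. Choose two of them,
and let $p>n$ be a prime dividing only their difference. These two beads form
the only congruent pair modulo $mp$. So $E_{mp}(L)=1$, and $(*)$ applies.

In the limit the residues of the beads modulo $m$ are independent and uniform.
For $m=3$, the runners carry $n-2$, $2$, and $0$ beads with positive
probability, so $\pi_n<1$. For $m=2$, let $a$ be the number of even beads. The
argument applies unless $|n-2a|\leq1$ or $\min(a,n-a)\leq1$. Therefore
$$ \pi_n\leq 2^{1-n}\left(\binom{n}{\lfloor n/2\rfloor}+n+1\right)
   =O(n^{-1/2}).\qquad\Box $$

\medskip

\textsc{Note.} For an SNF to exist over $\zz[q,q^{-1}]$ itself, condition (ii)
of Theorem~\ref{thm:crit} must hold for every prime $p$. We do not know whether
this is also sufficient. The use of the Chinese remainder theorem above requires
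that only finitely many maximal ideals contain the determinant.

\medskip

We end with a family for which both forms in Theorem~\ref{thm:snf} are given by
closed products. Let $\la=(n-1,n-2,\dots,1)$, so that $L=\{0,2,\dots,2n-2\}$.
For odd $m$ we have $E_m(L)=0$, and for even $m$ the partition $\la$ is its own
$m$-core. On the $i$th diagonal hook the number $n+c(u)$ runs from $2i$ to
$2n-2i$. Writing $o(j)$ for the largest odd divisor of $j$, we obtain the SNF
over $\qq[q,q^{-1}]$ with entries
$$ f_i=\prod_{j=i}^{n-i}\frac{q^{2j}-1}{q^{o(j)}-1}, $$
an empty product being $1$. For $1\leq i\leq n/2$, the successive moves from
$2n-2i$ to $2i-1$ are optimal for all even $m$ at once. The determinant at $q=1$
is a power of $2$, so the SNF of $J_1(\la)$ over $\zz$ has the entries
$$ d_i=f_i(1)=\prod_{j=i}^{n-i}\frac{2j}{o(j)}. $$
For $n=4$, for instance, it is $\diag(16,4,1,1)$.

\end{document}
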